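\documentclass{amsart}
\usepackage{amsfonts, amsbsy, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\x}{{\tt x}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\boldsymbol 1}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A Conjecture of Dmytrenko, Lazebnik and Williford]{A Conjecture of Dmytrenko, Lazebnik and Williford in Almost All Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of an odd prime $p$ and let $1\le k\le q-1$. It is conjectured that $[(\x+1)^{2k}-1]\x^{q-1-k}-2\x^{q-1}$ permutes $\F_q$ only when $k$ is a power of $p$. We show that, for every $p$, the conjecture for $\F_p$ implies the conjecture for all finite extensions of $\F_p$. We then prove the conjecture for all powers of $p$, with the possible exception of $O(X^{14/15})$ primes $p\le X$.
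\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $p$ be an odd prime, $q=p^e$, and $\F_q$ the field of order $q$. We say that $f\in\F_q[\x]$ is a {\em permutation polynomial} (PP) of $\F_q$ when $x\mapsto f(x)$ is a bijection of $\F_q$. In their study of monomial graphs of girth eight, Dmytrenko, Lazebnik and Williford \cite{DLW} were led to the polynomials $A_k=\x^k[(\x+1)^k-\x^k]$ and
\[
B_{k,q}=\bigl[(\x+1)^{2k}-1\bigr]\x^{q-1-k}-2\x^{q-1},\qquad 1\le k\le q-1.
\]
If $k$ is a power of $p$, both induce the map $x\mapsto x^k$ and hence are PPs of $\F_q$. The two converses are known as Conjectures A and B \cite{Hou,HLL}. This paper is about the second one.

\begin{conj}\label{C1.1}
If $1\le k\le q-1$ and $B_{k,q}$ is a PP of $\F_q$, then $k$ is a power of $p$.
\end{conj}

Hou, Lappano and Lazebnik \cite{HLL} proved that $k$ is a power of $p$ when $A_k$ and $B_{k,q}$ are both PPs, which settled the question about graphs; see \cite{LW} for a survey. Hou \cite{Hou} subsequently proved the conjecture on $A_k$. Conjecture~\ref{C1.1} has remained open. The known results on it involve the least positive even integer $a$, denoted by $\alpha(p)$, such that
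\begin{equation}\label{1.1}
\binom a{a/2}\equiv(-1)^{a/2}2^a\pmod p.
\end{equation}
(This congruence holds for $a=p-1$.) The conjecture is true for all powers of $p$ if $\alpha(p)>(p-1)/2$ \cite{HLL}. That hypothesis already fails for $p=29$ and $p=31$, and we know of no proof that it holds for infinitely many primes. For general $p$, the method of Kronenthal \cite{Kro} carries the conjecture from $\F_q$ to its extensions of degree at most $(p-1)/\lfloor(p-1)/\alpha(p)\rfloor$; see \cite{HLL}.

We obtain two results, which are stated in Section~2. Theorem~A removes all restrictions on the degree of the extension: a counterexample over any field of characteristic $p$ produces a counterexample over $\F_p$. Theorem~B establishes the conjecture over all finite fields of characteristic $p$ for a set of primes $p$ of density one, with a power saving in the number of possible exceptions. This falls short of a complete proof of Conjecture~\ref{C1.1}. What remains is the case $q=p$ for a thin set of primes.

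Sections 3 and 4 contain the proofs. As in \cite{DLW,HLL,Kro}, we start from the power sums in Hermite's criterion. Lemmas~\ref{L3.1} and \ref{L3.2} are, in substance, from those papers, and so is the idea of choosing an exponent for which the power sum has a single term. There are two new steps. First, we let the exponent range over the lattice points of a polytope and show that every point with the largest coordinate sum has even coordinates. By convexity such a point is unique, and this bounds the digit sum of $k$ independently of $e$. Second, over $\F_p$, we show that every other partial quotient of $(p-1)/k$, apart from the last, is even. Fractions with this property are sparse, and this is the source of the power saving.

In what follows, $\x$ is an indeterminate and $\ord_p2$ is the order of $2$ in $\F_p^*$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Theorems A and B}

\noindent{\bf Theorem A.} {\em Let $q=p^e$, where $p$ is an odd prime. Suppose that $1\le k\le q-1$, that $k$ is not a power of $p$, and that $B_{k,q}$ is a PP of $\F_q$. Let $\sigma$ be the sum of the base $p$ digits of $k$. Then the following hold.
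\begin{itemize}
\item[(i)] $\gcd(\sigma,p-1)\le2$, $2^{\sigma-1}\equiv1\pmod p$, and $\sigma\ge3$.
\item[(ii)] $\sigma\le(p-1)/2$, and $B_{\sigma,p}$ is a PP of $\F_p$.
\item[(iii)] Let $(p-1)/\sigma=[a_1;a_2,\dots,a_n]$ be the continued fraction expansion with $a_n\ge2$. Then $n\ge2$, $a_j$ is even for every odd $j<n$, and $a=a_1$ satisfies \eqref{1.1}.
\end{itemize}
}

\medskip
Call an odd prime $p$ {\em exceptional} if Conjecture~\ref{C1.1} fails for at least one power $q$ of $p$.

\medskip
\noindent{\bf Theorem B.} {\em The number of exceptional primes $p\le X$ is $O(X^{14/15})$. In particular, for all primes $p$ outside a set of relative density zero, and for all $e\ge1$ and $1\le k\le p^e-1$, the polynomial $B_{k,p^e}$ is a PP of $\F_{p^e}$ if and only if $k$ is a power of $p$.}

\medskip
Theorem~A also allows one to treat individual characteristics.

\begin{cor}\label{C2.1}
Conjecture~\ref{C1.1} holds for all powers of $p$ if and only if it holds for $q=p$. This is the case whenever
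\begin{equation}\label{2.1}
\alpha(p)\,(1+\ord_p2)>p-1.
\end{equation}
\end{cor}

\begin{proof}
In Theorem~A we have $1<\sigma<p$, so $\sigma$ is a counterexample for $\F_p$. Moreover, $\sigma\ge1+\ord_p2$ by (i), $a_1\ge\alpha(p)$ by (iii), and $a_1\sigma\le p-1$. These three inequalities contradict \eqref{2.1}.
\end{proof}

\noindent{\bf Remark.} Condition \eqref{2.1} is weaker than the condition $\alpha(p)>(p-1)/2$ of \cite{HLL}. It holds whenever $2$ is a primitive root modulo $p$, for instance for $p=29$. It also holds for $p=31$, where $\alpha(p)=8$ and $\ord_p2=5$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem A}

\subsection{Power sums, proof of (i)}\

Put
\[
g(y)=\frac{y^{2k}-1}{(y-1)^k},\qquad y\in\F_q\setminus\{1\}.
\]
We have $B_{k,q}(0)=0$, and $B_{k,q}(y-1)=g(y)-2$ for $y\ne1$. Hence $B_{k,q}$ is a PP of $\F_q$ if and only if
\begin{equation}\label{3.1}
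g\ \text{is a bijection from}\ \F_q\setminus\{1\}\ \text{to}\ \F_q\setminus\{2\}.
\end{equation}

\begin{lem}\label{L3.1}
If $B_{k,q}$ is a PP of $\F_q$, then $\gcd(2k,q-1)=2$ and $2^{k-1}\equiv1\pmod p$.
\end{lem}

\begin{proof}
By \eqref{3.1}, $-1$ is the only zero of $g$. So $y^{2k}=1$ has exactly two solutions in $\F_q$, that is, $\gcd(2k,q-1)=2$. It follows that $z\mapsto z^k$ permutes the squares of $\F_q^*$.

Let $Y=\F_q\setminus\{0,1,-1\}$. The product of the elements of $\F_q^*$ is $-1$, whence
\[
\prod_{y\in Y}(y-1)=\prod_{y\in Y}(y+1)=-\frac12,\qquad
\prod_{y\in Y}(y^{2k}-1)=\prod_{y\in Y}(y^2-1)=\frac14.
\]
Thus $\prod_{y\in Y}g(y)=(-1)^k2^{k-2}$. On the other hand, $g$ maps $Y$ bijectively onto $\F_q^*\setminus\{2,g(0)\}$, where $g(0)=(-1)^{k+1}\ne2$. So the same product equals $(-1)^k/2$. Therefore $2^{k-1}=1$ in $\F_q$.
\end{proof}

\begin{lem}\label{L3.2}
Suppose that $B_{k,q}$ is a PP of $\F_q$. Let $1\le s\le q-2$ and $m\ge0$ satisfy $ks+m\equiv0\pmod{q-1}$. Then
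\begin{equation}\label{3.2}
\sum_{(i,l)}(-1)^{s-i+m-l}\binom si\binom ml\equiv2^s\pmod p,
\end{equation}
where the sum is over the pairs $(i,l)\ne(0,0)$ such that
\[
0\le i\le s,\qquad 0\le l\le m,\qquad 2ki+l\equiv0\pmod{q-1}.
\]
In particular, at least one term of the sum is nonzero modulo $p$.
\end{lem}

\begin{proof}
The expression $(y^{2k}-1)^s(y-1)^m$ equals $g(y)^s$ for $y\ne1$ and vanishes for $y=1$. By \eqref{3.1},
\[
\sum_{y\in\F_q}(y^{2k}-1)^s(y-1)^m=\sum_{z\in\F_q\setminus\{2\}}z^s=-2^s.
\]
Expand the left side, and recall that for $t\ge0$ the sum $\sum_{y\in\F_q}y^t$ is $-1$ if $t$ is a positive multiple of $q-1$ and is $0$ otherwise.
\end{proof}

For the rest of this section we assume the hypotheses of Theorem~A. Since $k\equiv\sigma\pmod{p-1}$, Lemma~\ref{L3.1} gives $\gcd(\sigma,p-1)\le2$ and $2^{\sigma-1}\equiv1\pmod p$. The latter rules out $\sigma=2$. Also $\sigma\ne1$, because $k$ is not a power of $p$. This proves (i), and it shows that
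\begin{equation}\label{3.3}
\sigma\nmid p-1.
\end{equation}

\subsection{From $\boldsymbol{\F_q}$ to $\boldsymbol{\F_p}$, proof of (ii)}\

Write $k=\sum_{t=0}^{e-1}k_tp^t$ with $0\le k_t\le p-1$. Subscripts are taken modulo $e$. For $u=(u_0,\dots,u_{e-1})\in\Z^e$, put
\[
|u|=\sum_{t=0}^{e-1}u_t,\qquad\langle u\rangle=\sum_{t=0}^{e-1}u_tp^t.
\]
Let $\one=(1,\dots,1)$, and read inequalities between vectors coordinatewise. Let $K$ be the circulant matrix defined by $(Ku)_t=\sum_{j=0}^{e-1}k_{t-j}u_j$. Then
\begin{equation}\label{3.4}
K\one=\sigma\one,\qquad|Ku|=\sigma|u|,\qquad\langle Ku\rangle\equiv k\langle u\rangle\pmod{q-1}.
\end{equation}
Consider the set
\[
\mathcal P=\{u\in\Z^e:\ u\ge0,\ Ku\le(p-1)\one\}.
\]
It contains $(1,0,\dots,0)$. Since some $k_t$ is positive, every $u\in\mathcal P$ satisfies $u\le(p-1)\one$. Thus $\mathcal P$ is finite, and each $u\in\mathcal P$ is the digit vector of $\langle u\rangle$.

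\medskip
$1^\circ$ {\em The matrix $K$ is nonsingular over $\mathbb Q$.}

Let $\kappa=\sum_tk_t\x^t\in\Z[\x]$. The eigenvalues of $K$ are the numbers $\kappa(\omega)$, where $\omega\in\mathbb C$ and $\omega^e=1$. We have $\kappa(1)=\sigma\ne0$. Suppose that $\kappa(\omega)=0$ for some $\omega$ of order $d>1$, $d\mid e$. Then the cyclotomic polynomial $\Phi_d$ divides both $\kappa$ and $\x^e-1$ in $\Z[\x]$, so $\Phi_d(p)$ divides $\gcd(k,q-1)$. But $\Phi_d(p)>(p-1)^{\varphi(d)}\ge2$, contrary to Lemma~\ref{L3.1}.

\medskip
$2^\circ$ {\em For each nonzero $u\in\mathcal P$, there is $v\in\Z^e$ such that $2v\in\mathcal P$ and $K(2v)\ge Ku$.}

Put $s=\langle u\rangle$ and $m=\langle(p-1)\one-Ku\rangle$. Since $\sigma>1$, we have $u\ne(p-1)\one$, and so $1\le s\le q-2$. By \eqref{3.4}, $ks+m\equiv0\pmod{q-1}$. Choose a pair $(i,l)$ whose term in \eqref{3.2} is nonzero modulo $p$. By Lucas' theorem, $i=\langle v\rangle$ and $l=\langle w\rangle$, where
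\[
0\le v\le u,\qquad0\le w\le(p-1)\one-Ku.
\]
Let $z=2Kv+w$. Then $z\ne0$, $\langle z\rangle\equiv2ki+l\equiv0\pmod{q-1}$, and
\[
0\le z\le(p-1)\one+Ku\le2(p-1)\one.
\]
Hence $\langle z\rangle$ is $q-1$ or $2(q-1)$.

If $\langle z\rangle=2(q-1)$, then $Ku=(p-1)\one$. By $1^\circ$ and \eqref{3.4}, this gives $u=\frac{p-1}\sigma\one$, which contradicts \eqref{3.3}. Therefore $\langle z\rangle=q-1$, that is, $\langle z-(p-1)\one\rangle=0$. The coordinates of $z-(p-1)\one$ have absolute value less than $p$. Its first nonzero coordinate, if there were one, would be divisible by $p$. So $z=(p-1)\one$, and
\[
Ku\le(p-1)\one-w=K(2v)\le(p-1)\one.
\]

\medskip
$3^\circ$ {\em Let $\mathcal M$ be the set of points of $\mathcal P$ at which $|u|$ is largest. Then $\mathcal M\subset2\Z^e$, and $\mathcal M$ has exactly one element.}

Let $u\in\mathcal M$. Then $u\ne0$, and we may take $v$ as in $2^\circ$. The vector $K(2v-u)$ is nonnegative, while its coordinate sum is $\sigma(|2v|-|u|)\le0$. Hence it is zero, and $u=2v$ by $1^\circ$. Thus $\mathcal M\subset2\Z^e$.

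If $\mathcal M$ has more than one element, choose distinct $u,u'\in\mathcal M$ at the least possible Euclidean distance. Both lie in $2\Z^e$, so their midpoint is an integer vector. It satisfies the inequalities defining $\mathcal P$ and has coordinate sum $|u|$. Hence the midpoint belongs to $\mathcal M$, which contradicts the choice of $u$ and $u'$.

\medskip
$4^\circ$ The matrix $K$ commutes with the cyclic shift of coordinates, so the shift preserves $\mathcal P$ and $\mathcal M$. By $3^\circ$, $\mathcal M=\{c\one\}$ for a positive even integer $c$. Since $c\one\in\mathcal P$,
\[
2\sigma\le c\sigma\le p-1.
\]
By \eqref{3.1}, $g$ maps $\F_p\setminus\{1\}$ injectively, and hence bijectively, to $\F_p\setminus\{2\}$. On this set $g(y)=(y^{2\sigma}-1)/(y-1)^\sigma$. Applying \eqref{3.1} with $(\sigma,p)$ in place of $(k,q)$, we see that $B_{\sigma,p}$ is a PP of $\F_p$. This proves (ii).

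\subsection{The prime field, proof of (iii)}\

The integers $a_1,\dots,a_n$ are the quotients in the Euclidean algorithm
\begin{equation}\label{3.5}
r_{-1}=p-1,\qquad r_0=\sigma,\qquad r_{j-2}=a_jr_{j-1}+r_j\quad(1\le j\le n),
\end{equation}
where $r_0>r_1>\dots>r_n=0$. By \eqref{3.3}, $n\ge2$. Put $Q_{-1}=0$, $Q_0=1$, $Q_j=a_jQ_{j-1}+Q_{j-2}$, and
\[
b_j=\bigl(Q_j,(-1)^{j+1}r_j\bigr),\qquad-1\le j\le n.
\]
The vectors $b_{-1}=(0,p-1)$ and $b_0=(1,-\sigma)$ form a basis of the lattice
\[
L=\{(s,m)\in\Z^2:\ \sigma s+m\equiv0\pmod{p-1}\}.
\]
Since $b_j=a_jb_{j-1}+b_{j-2}$, any two consecutive vectors $b_j,b_{j+1}$ also form a basis of $L$. Taking the determinant gives $Q_{j+1}r_j+Q_jr_{j+1}=p-1$.

Fix an odd $j$ with $1\le j<n$. Then
\[
b_j=(Q_j,r_j),\qquad b_{j+1}=(Q_{j+1},-r_{j+1}),\qquad r_j\ge1,\qquad1\le Q_j<Q_{j+1}\le p-1.
\]
We claim that $0$ and $b_j$ are the only points of $L$ in the rectangle $[0,2Q_j]\times[0,r_j]$. Let $(s',m')=\lambda b_j+\mu b_{j+1}$ be such a point, where $\lambda,\mu\in\Z$.

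\medskip
{\bf Case 1.} Suppose that $\mu>0$. Since $m'\ge0$, we have $\lambda\ge0$. If $\lambda\ge1$, then $s'\ge Q_j+Q_{j+1}>2Q_j$. If $\lambda=0$, then $r_{j+1}=0$, so $j+1=n$ and $s'\ge a_nQ_j+Q_{j-1}>2Q_j$. Both are impossible.

\medskip
{\bf Case 2.} Suppose that $\mu<0$. Since $s'\ge0$ and $Q_{j+1}>Q_j$, we have $\lambda\ge2$. Then $m'\ge2r_j>r_j$, which is impossible.

\medskip
Thus $\mu=0$ and $\lambda\in\{0,1\}$, as claimed.

By (ii), Lemma~\ref{L3.2} applies to $B_{\sigma,p}$ with $(s,m)=(Q_j,r_j)$. Each pair $(i,l)$ in \eqref{3.2} gives a nonzero point $(2i,l)$ of $L$ in the rectangle, so $(2i,l)=(Q_j,r_j)$. The sum is not empty. Hence $Q_j$ is even, and \eqref{3.2} reads
\[
(-1)^{Q_j/2}\binom{Q_j}{Q_j/2}\equiv2^{Q_j}\pmod p.
\]
For $j=1$, this says that $a_1=Q_1$ is even and satisfies \eqref{1.1}. For odd $j$ with $3\le j<n$, the number $a_jQ_{j-1}=Q_j-Q_{j-2}$ is even, while $Q_{j-1}$ is odd because it is coprime to $Q_j$. So $a_j$ is even. This proves (iii) and finishes the proof of Theorem~A.

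%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem B}

\subsection{Fractions with restricted partial quotients}\

Let $\mathcal A$ be the set of pairs of integers $(\sigma,\rho)$ such that $\sigma>\rho\ge1$, $\gcd(\sigma,\rho)\le2$, and the expansion
\[
\sigma/\rho=[a_2;a_3,\dots,a_n],\qquad a_n\ge2,
\]
has $a_j$ even for every odd $j$ with $3\le j<n$. The numbering agrees with \eqref{3.5} when $\rho=r_1$. We estimate the size of $\mathcal A$ by bounding $\sigma$ from below by a product, a standard device for continued fractions with restricted quotients; cf.\ \cite{Goo}.

\begin{lem}\label{L4.1}
There is a real number $\theta$ with $1<\theta<7/4$ such that
\[
\sum_{(\sigma,\rho)\in\mathcal A}\sigma^{-\theta}<\infty.
\]
\end{lem}

\begin{proof}
Let $(\sigma,\rho)\in\mathcal A$, and let $r_0=\sigma$, $r_1=\rho$, $r_2,\dots,r_n=0$ be the successive remainders. The pair is determined by $(a_2,\dots,a_n)$ together with $r_{n-1}=\gcd(\sigma,\rho)\in\{1,2\}$. We have $r_{j-2}\ge a_jr_{j-1}$ for $2\le j\le n$, and therefore
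\[
r_{j-2}=a_jr_{j-1}+r_j\ge(a_ja_{j+1}+1)r_j,\qquad2\le j<n.
\]
Write $n=2h+2$ or $n=2h+3$, where $h\ge0$. Then
\[
\sigma\ge\prod_{i=1}^h(a_{2i}a_{2i+1}+1)\cdot\prod_{j=2h+2}^na_j.
\]
In the first product every $a_{2i+1}$ is even, and the second product has one or two factors. Thus for $\theta>1$,
\begin{equation}\label{4.1}
\sum_{(\sigma,\rho)\in\mathcal A}\sigma^{-\theta}\le2\bigl(\zeta(\theta)+\zeta(\theta)^2\bigr)\sum_{h\ge0}F(\theta)^h,
\end{equation}
where $\zeta$ is the Riemann zeta function and
\[
F(\theta)=\sum_{a,b\ge1}(2ab+1)^{-\theta}.
\]
Since $F$ is continuous on $(1,\infty)$, it is enough to check that $F(7/4)<1$. By the convexity of $t^{-7/4}$,
\[
\zeta(7/4)\le1+\int_{3/2}^\infty t^{-7/4}\,dt=1+\frac43\Bigl(\frac23\Bigr)^{3/4}<2.
\]
Replacing $2ab+1$ by $2ab$ in all terms with $ab\ge3$, we obtain
\begin{align*}
F(7/4)&\le2^{-7/4}\zeta(7/4)^2-\bigl(2^{-7/4}-3^{-7/4}\bigr)-2\bigl(4^{-7/4}-5^{-7/4}\bigr)\\
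&<1.19-0.15-0.05<1.\qedhere
\end{align*}
\end{proof}

\subsection{Counting the exceptional primes}\

Put $R=X^{7/15}$. For each exceptional prime $p\le X$, fix a counterexample to Conjecture~\ref{C1.1} in characteristic $p$. Let $\sigma$ and $a_1$ be as in Theorem~A, and put
\[
\rho=p-1-a_1\sigma,\qquad d=\ord_p2.
\]
We divide these primes into three classes. The first two are handled by counting prime divisors, as in the usual estimate for primes modulo which $2$ has small order; cf.\ \cite{Hoo}.

\medskip
{\bf Case 1.} Suppose that $d\le R$. The prime $p$ divides $2^d-1$, which has at most $d$ prime divisors. Summing over $d\le R$ gives at most $R^2$ primes.

\medskip
{\bf Case 2.} Suppose that $a_1\le R$. By Theorem~A~(iii), $p$ divides
\[
2^{a_1}-(-1)^{a_1/2}\binom{a_1}{a_1/2}.
\]
This integer lies strictly between $0$ and $2^{a_1+1}$, so it has at most $a_1$ prime divisors. Again there are at most $R^2$ primes.

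\medskip
{\bf Case 3.} Suppose that $d>R$ and $a_1>R$. Then $\sigma\le X/R$. By Theorem~A, we have $(\sigma,\rho)\in\mathcal A$ and $d\mid\sigma-1$. In particular $\gcd(d,\sigma)=1$, and the congruences
\[
p-1\equiv\rho\pmod\sigma,\qquad p-1\equiv0\pmod d
\]
determine $p$ modulo $\sigma d$. A given triple $(\sigma,\rho,d)$ therefore arises from at most
\[
\frac X{\sigma d}+1\le\frac{2X}{\sigma R}\le2\Bigl(\frac X{\sigma R}\Bigr)^\theta
\]
primes, where $\theta$ is as in Lemma~\ref{L4.1}. For every $\epsilon>0$, the integer $\sigma-1$ has $O_\epsilon(X^\epsilon)$ divisors $d$. Hence the number of primes in this case is
\[
O_\epsilon\Bigl(X^\epsilon\Bigl(\frac XR\Bigr)^\theta\sum_{(\sigma,\rho)\in\mathcal A}\sigma^{-\theta}\Bigr)=O_\epsilon\bigl(X^{\epsilon+8\theta/15}\bigr).
\]
Since $\theta<7/4$, we can choose $\epsilon>0$ with $\epsilon+8\theta/15\le14/15$.

\medskip
As $R^2=X^{14/15}$, the three cases together account for $O(X^{14/15})$ primes. The statement about density follows because the number of all primes up to $X$ is $\gg X/\log X$. Theorem~B is proved.

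%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
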